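\documentclass{article}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{hyperref}

\DeclareMathOperator{\Cent}{Cent}
\DeclareMathOperator{\Centr}{C}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\End}{End}

\newcommand{\fg}{\mathfrak g}
\newcommand{\fu}{\mathfrak u}
\newcommand{\fc}{\mathfrak c}
\newcommand{\fm}{\mathfrak m}

\newtheorem{lem}{Lemma}
\newtheorem{thm}{Theorem}

\title{Centralizer of the elementary subgroup:\\ a short proof through the Lie algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

Throughout, $R$ is a commutative unital ring and $G$ is a reductive group scheme over $R$, with scheme-theoretic
center $\Cent(G)$. A parabolic subgroup $P$ of $G$ is {\it strictly proper} if it contains no non-trivial
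semisimple normal subgroup of $G$. Choose a parabolic subgroup $P^-$ opposite to $P$, write $U$ and $U^-$ for
the unipotent radicals of $P$ and $P^-$, and put
$$
E_P(R)=\langle U(R),U^-(R)\rangle\le G(R).
$$
V.~Petrov and A.~Stavrova~\cite{PS} showed that, under the rank hypothesis of Theorem~\ref{th:main} below, all
strictly proper $P$ give the same group. It is then called the {\it elementary subgroup} and written $E(R)$.

The centralizer of $E(R)$ was found by E.~Abe and J.~Hurley~\cite{AbeHur} for Chevalley groups, and by
E.~Kulikova and A.~Stavrova~\cite{KS} in general. The proof in~\cite{KS} is a case analysis based on relative root
subschemes and their commutator formula. It also uses the classification of Tits indices over local rings, and it
returns to the computation of~\cite{AbeHur} for type $G_2$. More recently E.~Voronetsky~\cite{V-dioph} obtained finer
results, on centralizers and normalizers of root subgroups and of their finite subsets; his argument goes through the
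list of Tits indices and checks the non-degeneracy of certain brackets case by case. Our aim is to prove the theorem
of~\cite{KS} by a short argument that treats all types and all characteristics at once.

\begin{thm}[Kulikova--Stavrova]\label{th:main}
Let $P$ be a strictly proper parabolic subgroup of a reductive group scheme $G$ over $R$. Suppose that, for every
maximal ideal $M$ of $R$, each irreducible component of the relative root system of $G_{R_M}$ has rank at least $2$.
Then
$$
\Centr_{G(R)}(E(R))=\Cent(G)(R)=\Centr(G(R)).
$$
\end{thm}

For adjoint $G$, Nakayama's lemma reduces the theorem to two statements over a field $K$: the group $E_P(K)$ fixes
no non-zero vector of $\Lie(G)$, and it centralizes no non-trivial element of $G(K)$. The difficulty is that $K$ may
be finite, so that $U(K)$ need not be dense in $U$. We get around this by grading representations with a cocharacter
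that defines $P$: if a vector is fixed by $U(K)$, then its lowest component is annihilated by $\Lie(U)$. This
is a linear condition, so it can be studied over the algebraic closure, where one root string settles it.
We need no commutator formula in the group, no classification, and no result of~\cite{AbeHur}, \cite{KS} or~\cite{PS}.

Several ingredients have precedents. Passing from a finite unipotent group to a Lie algebra by taking leading terms is a known
device in modular representation theory, see~\cite{LN}. The root combinatorics in Lemma~\ref{lem:cent} is close
to~\cite[Lemma 4]{PS}, \cite[Lemma 5]{KS} and~\cite[Lemma 1]{V-loc}. The Bruhat decomposition argument in
Lemma~\ref{lem:field} is classical, and that decomposition serves the same purpose in~\cite[Lemma 3]{KS}. The final
step is the usual tangent space criterion for a scheme to be unramified.

{\bf Remark.} The rank hypothesis is used only to exclude components of type $A_1$ from the {\it absolute} root
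system. Whenever there are no such components, the proof gives $\Centr_{G(R)}(E_P(R))=\Cent(G)(R)$ for every strictly
proper $P$, even in relative rank one. This bears on a question raised in~\cite{KS}; for related results in relative
rank one see~\cite[Theorems 3, 4]{V-weyl}. As is known from~\cite{AbeHur}, $\PGL_2$ is a true exception: over
$R=\mathbb F_2[\varepsilon]/(\varepsilon^2)$ the class of
$1+\varepsilon\left(\begin{smallmatrix}0&1\\1&1\end{smallmatrix}\right)$ centralizes $E_P(R)$.

\section{Preliminary lemmas}

We use the following standard facts.

\begin{enumerate}
\item[(F1)] The quotient $G^{\rm ad}=G/\Cent(G)$ is an adjoint semisimple group. The images of $P$ and $P^-$ in it are
opposite parabolic subgroups, and $U$, $U^-$ map isomorphically onto their unipotent radicals. For an adjoint group over an
algebraically closed field, $\Ad$ is faithful and the roots generate the character group of a maximal torus
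\cite[Exp. XXII, XXVI]{SGA}, \cite[\S 3.3]{Con}.

\item[(F2)] As an $R$-scheme, $U$ is isomorphic to a vector bundle~\cite[Exp. XXVI, 2.5]{SGA}, and so is $U^-$. Hence
$E_P(R)\to E_P(R/M)$ is surjective for every ideal $M$.

\item[(F3)] Over a field $K$, there are a maximal split torus $S$ of $G$ and a cocharacter $\lambda$ of $S$ such that
$P$ (respectively $U$) consists of the $x$ for which $\lim_{s\to0}\lambda(s)x\lambda(s)^{-1}$ exists (respectively
equals $1$). The same holds for $P^-$ and $U^-$ with $-\lambda$, and $P\cap P^-$ is the centralizer of $\lambda$.
One has the Bruhat decomposition $G(K)=P(K)\,N_G(S)(K)\,P(K)$, and the root subgroup $U_a$ of any relative root $a$ is an
affine space of positive dimension \cite[\S\S 20--21]{Bor}, \cite[\S 15.1]{Spr}.

\item[(F4)] (Chevalley's rule.) Over an algebraically closed field, let $e_\alpha$ denote root vectors in $\Lie(G)$.
If $\alpha$, $\beta$, $\beta+\alpha$ are roots and $\beta-\alpha$ is not, then $[e_\alpha,e_\beta]\neq0$,
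in any characteristic~\cite[Exp. XXIII, \S 6]{SGA}.
\end{enumerate}

The first lemma extracts all that we need from the hypotheses.

\begin{lem}\label{lem:fibre}
In the setting of Theorem~\ref{th:main}, let $M$ be a maximal ideal of $R$ and $K=R/M$. Then
\begin{equation}\tag{$*$}
\parbox{0.8\textwidth}{every irreducible component of the root system of $G_{\overline K}$ contains a root of $U$
and has rank at least $2$.}
\end{equation}
\end{lem}
\begin{proof}
\'Etale locally $G$ is split, and we can form the product of its simple factors contained in $P$. This semisimple normal
subgroup is canonical, so it descends to $R$, and it is trivial because $P$ is strictly proper. Thus no simple factor of a
geometric fibre lies in $P$, which is the first assertion.

If some component had rank $1$, then by~\cite[Exp. XXIV, 5.9--5.10]{SGA} the group $G^{\rm ad}_{R_M}$ would have a direct factor
$H$ that is the Weil restriction of a form $H'$ of $\PGL_2$ along a connected finite \'etale extension of $R_M$.
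The split rank of $H$ equals that of $H'$, so it is at most $1$. It is not $0$, since $P$ cuts out a proper parabolic subgroup of $H$.
So $H$ would contribute a component of rank $1$ to the relative root system.
\end{proof}

In the rest of this section $G$ is an adjoint group over an arbitrary field $K$, and $P$ is a parabolic subgroup
satisfying $(*)$. Fix $S$ and $\lambda$ as in (F3). Every representation $V$ of $G$ is graded, $V=\bigoplus_i V_i$, where
$\lambda(s)$ acts on $V_i$ by $s^i$. In particular, for $\fg=\Lie(G)$ we have
$$
\fg=\fu^-\oplus\fg_0\oplus\fu,\qquad \fu=\Lie(U)=\bigoplus_{i>0}\fg_i,\qquad \fu^-=\Lie(U^-)=\bigoplus_{i<0}\fg_i.
$$
The {\it degree} of an absolute or relative root $\alpha$ is $\deg\alpha=\langle\alpha,\lambda\rangle$. The setting is symmetric in
$P$ and $P^-$, so each statement below has a counterpart for $-\lambda$.

\begin{lem}\label{lem:cent}
The centralizer $\fc$ of $\fu$ in $\fg$ is contained in $\fu$.
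\end{lem}
\begin{proof}
We may assume that $K$ is algebraically closed, so that $S$ is a maximal torus. Let $\alpha$ be a root with
$\deg\alpha\le0$. We claim that there is a root $\beta$ such that
\begin{equation}\label{eq:beta}
\deg\beta>0,\qquad \beta+\alpha\ \text{is a root},\qquad \beta-\alpha\ \text{is not a root}.
\end{equation}
Let $\Psi$ be the irreducible component containing $\alpha$, and let $\Sigma$ be the set of roots other than $\pm\alpha$ that are not
orthogonal to $\alpha$. It is non-empty, as $\Psi$ has rank at least $2$. Its real span contains
$\gamma-s_\alpha\gamma$ for $\gamma\in\Sigma$, and hence contains $\alpha$. So any root $\delta\in\Psi$ either lies in this span, or is orthogonal to
$\alpha$, in which case $s_\delta$ permutes $\Sigma$. The span is therefore stable under the Weyl group of $\Psi$, and by irreducibility it
contains $\Psi$. Since $\deg$ does not vanish on $\Psi$ and $\Sigma=-\Sigma$, some $\gamma\in\Sigma$ has positive degree.
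The $\alpha$-string through $\gamma$ has at least two members. Its first member $\beta=\gamma-p\alpha$, $p\ge0$,
has $\deg\beta\ge\deg\gamma$, and so satisfies~\eqref{eq:beta}.

Being stable under $S$, the space $\fc$ is the sum of $\fc\cap\Lie(S)$ and of some root spaces. By~\eqref{eq:beta} and (F4),
no root of degree $\le0$ occurs. An element of $\fc\cap\Lie(S)$ is killed by the differentials of all roots of
positive degree, and hence of negative degree. By~\eqref{eq:beta}, a root $\alpha=(\beta+\alpha)-\beta$ of degree $0$ is a difference of two
roots of positive degree. So this element is killed by the differentials of all roots, and it is zero by (F1).
\end{proof}

The next lemma replaces the density of $U(K)$ in $U$.

\begin{lem}\label{lem:lowest}
Let $V$ be a finite-dimensional representation of $G$. If a vector $v=\sum_{i\ge m}v_i$, $v_i\in V_i$, is fixed by $U(K)$, then
$\fu\cdot v_m=0$.
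\end{lem}
\begin{proof}
Since $\lambda$ contracts $U$ to $1$, it grades $K[U]$ in non-negative degrees, and the positive part is the ideal $\fm$ of the point $1$.
Lift a homogeneous basis of $\fm/\fm^2=\fu^*$ to homogeneous elements of $\fm$. They generate $K[U]$, by induction on the degree,
and they are algebraically independent, since there are $\dim U$ of them. This yields a $\lambda$-equivariant isomorphism of varieties
$e\colon\fu\to U$ with $e(0)=1$ whose differential at $0$ is the identity.

Take $Y\in\fg_j$, $j>0$, and let $t$ be a variable. Then $e(tY)$ acts on $V$ as a polynomial $1+tA_1+t^2A_2+\cdots$, where $A_1$ is the
action of $Y$. The identity $\lambda(s)e(tY)\lambda(s)^{-1}=e(s^jtY)$ over $K[s^{\pm1},t]$ shows that $A_k$ raises degrees by $kj$.
Now put $t=1$. The component of degree $m+j$ of $0=e(Y)v-v=\sum_{k\ge1}A_kv$ is $Y\cdot v_m$.
\end{proof}

\begin{lem}\label{lem:fixed}
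The group $E_P(K)$ fixes no non-zero vector of $\fg$.
\end{lem}
\begin{proof}
Let $X\ne0$ be fixed. Its lowest non-zero component centralizes $\fu$ by Lemma~\ref{lem:lowest}, so it has positive degree by
Lemma~\ref{lem:cent}. Thus $X\in\fu$. By symmetry $X\in\fu^-$, a contradiction.
\end{proof}

\begin{lem}\label{lem:field}
If $g\in G(K)$ centralizes $E_P(K)$, then $g=1$.
\end{lem}
\begin{proof}
Write $g=pnq$ with $p,q\in P(K)$ and $n\in N_G(S)(K)$. Since $g$, $p$ and $q$ normalize $U(K)$, so does $n$. For a relative root $a$,
the non-trivial group $U_a(K)$ lies in $U(K)$ if $\deg a>0$; otherwise it lies in $P^-(K)$, which meets $U(K)$ trivially.
As $nU_an^{-1}=U_{n(a)}$, the element $n$ permutes the relative roots of positive degree, and hence also those of non-negative degree.
So $n$ normalizes $P$, whence $n\in P(K)$ and $g\in P(K)$. By symmetry $g\in P^-(K)$. Thus $g$ centralizes $\lambda$.

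We write $gX$ for $\Ad(g)X$. The vector $\Ad(g)$ of the representation $\End(\fg)$ is now homogeneous of degree $0$, and it is fixed
by $U(K)$. By Lemma~\ref{lem:lowest} it commutes with $\ad\fu$, that is,
\begin{equation}\label{eq:comm}
[Y,gX]=g[Y,X]\qquad\text{for all } Y\in\fu,\ X\in\fg.
\end{equation}
The right side equals $[gY,gX]$, so $gY-Y$ is central in $\fg$. By Lemma~\ref{lem:cent} the center of $\fg$ lies in $\fu\cap\fu^-=0$.
Hence $g$ acts trivially on $\fu$, and likewise on $\fu^-$. For $X\in\fg_0$, the right side of~\eqref{eq:comm} is then $[Y,X]$,
so $gX-X\in\fg_0\cap\fc=0$. Therefore $\Ad(g)=1$, and $g=1$ by (F1).
\end{proof}

\section{The proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Clearly $\Cent(G)(R)\subseteq\Centr(G(R))\subseteq\Centr_{G(R)}(E(R))$. Let $g\in G(R)$ centralize $E(R)=E_P(R)$; we have to show that
its image in $G^{\rm ad}(R)$ is trivial. By (F1) we may replace $G$ with $G^{\rm ad}$, and then the goal is $g=1$.

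View $g$ as an $R$-algebra homomorphism $R[G]\to R$. Let $J\subseteq R[G]$ be the ideal of the unit section, and put $I=g(J)$.
This is a finitely generated ideal of $R$, because $R[G]$ is a finitely generated algebra, and $g=1$ if and only if $I=0$.
By Nakayama's lemma it suffices to prove that $I=MI$ for every maximal ideal $M$.

Put $K=R/M$ and $\fg=\Lie(G_K)$. The group $G_K$ satisfies $(*)$ by Lemma~\ref{lem:fibre}. By (F2) the image of $g$ in $G(K)$
centralizes $E_P(K)$, so it is trivial by Lemma~\ref{lem:field}. This means that $I\subseteq M$. Hence $g$ maps $J^2+MJ$ into $MI$,
and induces a surjective $K$-linear map
$$
\xi\colon\ \fg^*=J/(J^2+MJ)\longrightarrow I/MI.
$$
Conjugation by $x\in E_P(R)$ induces an automorphism of $R[G]$ that preserves $J$ and acts on $\fg^*$ as the transpose of
$\Ad(\bar x)$, where $\bar x\in G(K)$ is the image of $x$. Since $xgx^{-1}=g$, the map $\xi$ is invariant under this action.
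So, by (F2) again, for every linear form $f$ on $I/MI$ the vector $f\circ\xi\in\fg$ is fixed by $E_P(K)$. It is zero by
Lemma~\ref{lem:fixed}. Thus $\xi=0$, and $I=MI$.
\end{proof}

\end{document}
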